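\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\polygon}{\mathcal{P}}

\title{A Short Proof of the Dispersive Art Gallery Theorem\\ for Simple Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Dispersive Art Gallery Problem} asks for guards that see a whole polygon and stay far away from each other. Rieck and Scheffer proved that, under rectangular visibility, every simple polyomino can be guarded from vertices whose pairwise geodesic $L_1$-distances are at least $3$, and that this constant is best possible.

We give a short proof of their theorem. We cut the polyomino horizontally into rectangles and traverse the resulting tree. Each rectangle receives one guard on the side facing away from its parent, provided that the distance constraint permits it. The guards are then far apart by construction, and an argument with two cases shows that they see everything.
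\end{abstract}

\section{Introduction}

How far apart can the guards of an art gallery be kept? The classic \textsc{Art Gallery Problem}~\cite{ORourke} minimizes the number of guards, and its solutions may put several of them in almost the same spot, where a single incident disables them all. This motivates the following variant, in which the number of guards plays no role.

\begin{description}
\item[Dispersive Art Gallery Problem] For a polygon $\polygon$ and a number $\ell$, is there a set of guards that sees all of $\polygon$ and in which no two guards have geodesic distance less than $\ell$?
\end{description}

Rieck and Scheffer~\cite{RS} showed that for vertex guards in simple polyominoes the answer is always yes when $\ell=3$. This theorem is the subject of the present paper.

\subsection{Our contributions}

We prove the theorem of Rieck and Scheffer by a different and simpler construction.

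\begin{itemize}
\item We give a greedy algorithm with one placement rule that works on the horizontal decomposition of the polyomino, see Section~\ref{sec:description}. It never computes what a guard sees. As in~\cite{RS}, the first guard may be any vertex.
\item We show that the resulting guards see the whole polyomino, see Lemma~\ref{lem:cover}. The proof rests on two short observations and uses no result of~\cite{RS}.
\end{itemize}

\subsection{Previous work}

The problem was posed by Mitchell, see~\cite{FMRSS}, and was studied for polyominoes by Rieck and Scheffer~\cite{RS}. Their proof of the bound $3$ is the only earlier one that we know. It removes the visibility region of a guard and recurses into the remaining parts, each of which is attached along a straight or L-shaped \emph{gate}. Gates are classified as parallel or orthogonal. They are also oriented, by a case distinction on their number and position, and type and orientation together govern the next guard. Coverage is then automatic, whereas the distance bound requires lemmas on adjacent gates and separate arguments for the possible positions of two guards in the recursion tree.

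We keep two ideas from that proof: a new guard is placed strictly beyond a gate, and a vertex is found by pushing a segment forward. However, we enforce the distances and prove coverage. This allows us to work with a fixed partition into rectangles, and so visibility regions, L-shaped gates, gate types and orientations are not needed.

Rieck and Scheffer also showed that the problem is NP-complete for $\ell=5$ in polyominoes with holes, and gave an exact algorithm for tree-shaped polyominoes. We do not revisit these two results. Fekete, Mitchell, Rieck, Scheffer, and Schmidt~\cite{FMRSS} considered ordinary visibility and Euclidean geodesics. Using the dual tree of a triangulation, they obtained the tight bound $2$ for simple polygons whose vertices are at least $1$ apart. Fekete, Kobbe, Krupke, Mitchell, Rieck, and Scheffer~\cite{FKKMRS} proved the bound $3$, as well as NP-completeness for $\ell=4$, for office-like polygons with integer coordinates. That class allows holes, but does not contain all simple polyominoes.

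The tree of rectangles that we use is a standard tool for orthogonal galleries, known as the R-tree or horizontal cut tree; see Gy\H{o}ri, Hoffmann, Kriegel, and Shermer~\cite{GHKS}, and Gy\H{o}ri and Mezei~\cite{GM}.

\subsection{Preliminaries}

A \emph{cell} is a closed unit square whose corners are \emph{grid points}, i.e., points of $\mathbb{Z}^2$. A \emph{polyomino} $\polygon$ is a finite union of cells that is connected through common sides. It is \emph{simple} if it has no holes, i.e., its boundary $\partial\polygon$ is a simple closed curve. In particular, no grid point of a simple polyomino lies in exactly two of its cells that are diagonally opposite. A \emph{vertex} is always a vertex of $\polygon$, that is, a point at which $\partial\polygon$ turns.

All rectangles are closed and axis-parallel. Two points \emph{see} each other if the rectangle they span lies in $\polygon$. Hence, any point of a rectangle $R\subseteq\polygon$ sees all of $R$. A \emph{guard set} is a set of vertices that together see every point of $\polygon$.

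The \emph{distance} $d(p,p')$ is the smallest $L_1$-length of a path from $p$ to $p'$ in $\polygon$. As usual, a shortest path between grid points can be taken along sides of cells of $\polygon$. Thus, two grid points have distance less than $3$ exactly if they are joined by a path of at most two such sides. The \emph{dispersion distance} of a guard set is the smallest distance between two of its guards, and is infinite if there is only one guard.

\section{Worst-case optimality}

We first recall why the constant $3$ cannot be improved. The argument is that of Rieck and Scheffer~\cite{RS}, and it is not used later.

\begin{lemma}\label{lem:upper}
Some simple polyomino has no guard set of dispersion distance greater than $3$.
\end{lemma}

\begin{proof}
Take the bottom row, the top row, and the middle column of the square $[0,5]^2$, and add the four cells with lower left corners $(0,1)$, $(4,1)$, $(0,3)$, $(4,3)$. The only vertices that see the center of the square are $(2,1)$, $(3,1)$, $(2,4)$, $(3,4)$, so by symmetry we may assume that $(2,1)$ is a guard. The only vertices that see the point $(\frac12,\frac32)$ are $(0,0)$, $(1,1)$, $(0,2)$, $(1,2)$. Each of them has distance at most $3$ from $(2,1)$.
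\end{proof}

The rest of this section establishes the matching guarantee.

\begin{theorem}[Rieck and Scheffer~\cite{RS}]\label{thm:main}
Every simple polyomino $\polygon$ has a guard set of dispersion distance at least $3$. Such a set can be found in polynomial time and may be required to contain any given vertex $g_0$.
\end{theorem}

\subsection{Preliminaries for the algorithm}

A \emph{row} is a maximal horizontal run of cells of $\polygon$. A \emph{slice} is a maximal stack of consecutive rows with the same $x$-range. The slices are rectangles that partition $\polygon$, and their left and right sides lie on $\partial\polygon$.

Since $\polygon$ is simple, two slices cannot meet in just a point. So if they meet, they share a horizontal segment, and we call them \emph{adjacent}. This segment runs through the interior of $\polygon$ from boundary to boundary, and therefore cuts $\polygon$ in two. It follows that the adjacency graph of the slices is a tree.

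We root the tree at a slice that contains $g_0$. Being a vertex, $g_0$ lies on a horizontal side of this slice, which we call its \emph{far side}. Every other slice $S$ has a parent $S'$, and its \emph{gate} is the segment $S\cap S'$. The horizontal side of $S$ that contains the gate is its \emph{near side}, and the opposite one is its \emph{far side}. We call $S$ \emph{left-aligned} if the left sides of $S$ and $S'$ are collinear, and \emph{right-aligned} if their right sides are. By maximality, no slice is both.

\subsection{Description of the algorithm}\label{sec:description}

The root places a guard at $g_0$. We then visit the other slices one at a time, parents before children, and apply the following rule.

\begin{description}
\item[Visiting a slice $S$.] A vertex on the far side of $S$ is \emph{blocked} if some guard placed earlier has distance at most $2$ from it, and is \emph{free} otherwise. If there is a free vertex, then $S$ places one guard: at the leftmost free vertex if $S$ is left-aligned, and at the rightmost free vertex otherwise.
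\end{description}

By construction, any two guards have distance at least $3$. The analysis needs the choice among the free vertices only for aligned slices. A left-aligned slice takes the leftmost one and a right-aligned slice takes the rightmost one, so we may exchange left and right, as well as top and bottom, in the arguments below.

\subsection{Analysis of the algorithm}

We begin with two observations on the positions of guards.

\begin{observation}\label{obs:one}
No horizontal side of a slice contains two guards.
\end{observation}

\begin{proof}
A guard in a slice $S$ was placed by $S$ or by an adjacent slice. The far side of a child of $S$ is disjoint from $S$. This leaves the guard placed by $S$, which lies on the far side, and the guard placed by its parent, which can lie in $S$ only on the near side.
\end{proof}

\begin{observation}\label{obs:block}
Let $S$ be a slice other than the root whose far side is its top side. Let $v$ be a vertex on this side that is blocked by the guard $g$, and let $p=v-(0,1)$. Then $d(p,g)\le 1$. Moreover, if $g\notin S$, then $p$ lies on the gate of $S$.
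\end{observation}

\begin{proof}
Take a path of at most two cell sides from $v$ to $g$. Since $g$ was placed by a slice outside the subtree of $S$, one of the grid points of this path lies on the gate, which is lower than $v$. If $g$ lies on the gate, then $v$, $p$, and $g$ all lie in the rectangle $S$, and $d(p,g)=d(v,g)-1\le 1$. Otherwise, the middle point of the path lies on the gate. It is one step from $v$ and lower than $v$, so it is $p$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}[yshift=1cm]
\fill[gray!15] (-1,-1) rectangle (4,0);
\fill[cyan!20] (0,-1) rectangle (3,1);
\fill[magenta!35] (1,0) rectangle (2,1);
\draw[very thick] (-1,-1)--(-1,0)--(0,0)--(0,1)--(3,1)--(3,0)--(4,0)--(4,-1);
\draw[dashed] (0,0)--(3,0);
\node at (1.5,0.5) {$q$};
\node at (2.5,0.5) {$S$};
\node at (3.5,-0.5) {$S'$};
\fill (-1,0) circle (3pt) node[above] {$g$};
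\fill (4,0) circle (3pt) node[above] {$g'$};
\draw[fill=white] (0,1) circle (3pt) node[above] {$v$};
\draw[fill=white] (3,1) circle (3pt) node[above] {$v'$};
\node at (1.5,-1.6) {(a)};
\end{scope}
\begin{scope}[xshift=6.5cm]
\fill[gray!15] (0,0)--(3,0)--(3,1)--(5,1)--(5,2)--(4,2)--(4,3)--(1,3)--(1,3.6)--(0,3.6)--cycle;
\fill[cyan!20] (0,0) rectangle (2,3);
\fill[magenta!35] (1,0) rectangle (2,1);
\draw[very thick] (0,0)--(0,3.6);
\draw[very thick] (3,0)--(3,1)--(5,1)--(5,2)--(4,2)--(4,3)--(1,3)--(1,3.6);
\draw[dashed] (0,0)--(3,0) (0,1)--(3,1) (0,2)--(4,2) (0,3)--(1,3);
\node at (1.5,0.5) {$q$};
\node at (2.5,0.5) {$S$};
\node at (3.4,2.5) {$S^*$};
\draw[fill=white] (1,3) circle (3pt) node[above right] {$v$};
\draw[fill=white] (1,2) circle (2pt) node[above right] {$p$};
\node at (2.5,-0.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The two cases of Lemma~\ref{lem:cover}, with the rectangle $R$ in cyan. (a) Blocking both $v$ and $v'$ takes two guards on the top side of $S'$. (b) Following the left wall leads to a guard in $R$.}
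\label{fig:cases}
\end{figure}

\begin{lemma}\label{lem:cover}
Every cell of $\polygon$ lies in a rectangle $R\subseteq\polygon$ that contains a guard.
\end{lemma}

\begin{proof}
Suppose that this fails for a cell $q$. Choose coordinates such that the slice of $q$ is $S=[a,b]\times[0,h]$, with its far side on top. Then $S$ contains no guard. Hence, it has a parent $S'$, and every vertex on its top side is blocked by a guard outside $S$. Let $[t,t+1]$ be the $x$-range of $q$. Call a vertex \emph{left} if its $x$-coordinate is at most $t$, and \emph{right} if it is at least $t+1$.

\begin{description}
\item[The top side of $S$ contains both a left and a right vertex.]
Let these be $v=(x,h)$ and $v'=(x',h)$, blocked by $g$ and $g'$, respectively; see Figure~\ref{fig:cases}(a). By Observation~\ref{obs:block}, we have $h=1$, and both $(x,0)$ and $(x',0)$ lie on the gate. So the rectangle
\[
R=[x,x']\times[-1,1]
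\]
lies in $S\cup S'$. It contains $q$, and thus contains no guard.

The guard $g$ is within distance $1$ of $(x,0)$ and lies neither in $R$ nor in $S$. This forces $x=a$ and $g=(a-1,0)$, and the segment from $g$ to $(a,0)$ must be a side of a cell of $\polygon$. The cell above this segment is not in $\polygon$, because the left side of $S$ is on $\partial\polygon$. So the cell below it is in $\polygon$, and it belongs to the top row of $S'$. Therefore, $g$ lies on the top side of $S'$. By symmetry, so does $g'=(b+1,0)$. This contradicts Observation~\ref{obs:one}.

\item[The top side of $S$ contains no left vertex, or no right vertex.]
By symmetry, assume that it contains no left vertex; see Figure~\ref{fig:cases}(b). Then the boundary continues straight up at $(a,h)$, so this point is the lower left corner of a row. This row reaches at least to the $x$-coordinate $t+1$, as otherwise its lower right corner would be a left vertex on the top side of $S$. Hence, $S$ has a left-aligned child above it whose $x$-range contains $[a,t+1]$. The far side of this child is again its top side. If that side contains no left vertex either, we repeat the argument with the child in place of $S$.

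Since $\polygon$ is bounded, we arrive at a left-aligned slice $S^*$ with a left vertex $v=(x,y)$ on its far side, where $y\ge h+1\ge 2$. The rectangle
\[
R=[a,t+1]\times[0,y]
\]
lies in $\polygon$, contains $q$, and has its left side on $\partial\polygon$.

If $v$ is free when $S^*$ is visited, then $S^*$ places its guard at $v$ or to the left of $v$, and hence in $R$. If $v$ is blocked, then Observation~\ref{obs:block} yields a guard within distance $1$ of $p=(x,y-1)$. The point $p$ lies in $R$, but not on its top, bottom, or right side, and the left side of $R$ is on $\partial\polygon$. So no step from $p$ along a side of a cell of $\polygon$ leaves $R$. In either case $R$ contains a guard, a contradiction.\qedhere
\end{description}
\end{proof}

By Lemma~\ref{lem:cover}, the guards see all of $\polygon$. They include $g_0$ and have pairwise distances of at least $3$. The algorithm only computes the slices and distances between vertices, so it runs in polynomial time. This proves Theorem~\ref{thm:main}.

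\begin{remark}
No shortest paths need to be computed. In Observation~\ref{obs:block}, if $p$ lies on the gate, then every cell of $\polygon$ that contains $p$ belongs to $S$ or to its parent $S'$. Hence, $g$ blocks $v$ exactly if $\|p-g\|_1\le 1$ and one of $S$, $S'$ contains both $p$ and $g$. By the proof of Observation~\ref{obs:one}, only the guards placed by $S'$ and by the parent of $S'$ have to be tested. Each of the $n$ vertices lies in at most two slices, so the algorithm takes $O(n)$ time once the decomposition is known.
\end{remark}

\section{Conclusion and future work}

One greedy pass over the horizontal slices of a simple polyomino yields a guard set of dispersion distance at least $3$, which is worst-case optimal by Lemma~\ref{lem:upper}.

The proof relies on the fact that earlier guards can reach a slice only through a single gate. This is no longer true in the presence of holes, so our argument does not settle the question of Rieck and Scheffer about non-simple polyominoes. Can a dispersion distance of $3$ always be achieved there, as it can in office-like polygons with integer coordinates~\cite{FKKMRS}? Does enforcing the distances and proving coverage also shorten the proof of the bound $2$ for simple polygons~\cite{FMRSS}?

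\end{document}
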